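\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $\frac{31}{33}$ bound for fractional $K_4$-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fractional $K_4$-decomposition of a graph puts nonnegative weights on its copies of $K_4$ so that every edge carries total weight one. Zhang and Ge proved, through a long sequence of nonlinear programs, that one exists in every $n$-vertex graph of minimum degree at least $\frac{31}{33}n$. We give a short self-contained proof, which consists of one application of the max-flow min-cut theorem and a telescoping sum. The same proof works for minimum degree at least $0.938n$, and for regular graphs of degree at least $\frac{11}{12}n$.
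\end{abstract}

\section{Introduction}

For a graph $G$, we write $e(G)$, $\delta(G)$ and $\Delta(G)$ for its number of edges, minimum degree and maximum degree. An {\em $F$-decomposition} of $G$ is a partition of $E(G)$ into copies of a graph $F$. It can exist only when $G$ is {\em $F$-divisible}, meaning that $e(F)$ divides $e(G)$ and the greatest common divisor of the degrees of $F$ divides every degree of $G$.

By a theorem of Wilson \cite{Wilson}, divisibility suffices when $G$ is a large complete graph. Nash-Williams \cite{NW} conjectured that for $F=K_3$ it suffices in every large $n$-vertex graph with $\delta(G)\geq\frac34n$, and Delcourt and Postle \cite{DP26} recently proved this. The analogous conjecture for $K_r$, with $1-\frac1{r+1}$ in place of $\frac34$, was disproved for every $r\geq4$ by Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP}.

These problems are governed by their linear relaxations. Let $\mathcal K_r(G)$ denote the set of copies of $K_r$ in $G$. Given $w:\mathcal K_r(G)\to\mathbb R_{\geq0}$, the {\em load} of an edge $e$ is
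$$\ell_w(e)=\sum_{T\in\mathcal K_r(G):\ e\in E(T)}w(T),$$
and $w$ is a {\em fractional $K_r$-decomposition} if every edge has load $1$. Let $\delta^*_{K_r}$ be the infimum of those $c$ for which every sufficiently large $n$-vertex graph with $\delta(G)\geq cn$ has one. Extending work of Barber, K\"uhn, Lo and Osthus \cite{BKLO}, Glock, K\"uhn, Lo, Montgomery and Osthus proved the following.

\begin{Theorem}[\cite{GKLMO}]\label{thm:exact}
Fix $\varepsilon>0$ and a graph $F$ of chromatic number $\chi\geq3$. If $n$ is sufficiently large, then every $F$-divisible $n$-vertex graph $G$ with $\delta(G)\geq(\max\{\delta^*_{K_\chi},1-\frac1{\chi+1}\}+\varepsilon)n$ has an $F$-decomposition.
\end{Theorem}

Upper bounds on $\delta^*_{K_r}$ were obtained by Yuster \cite{Yuster}, by Dukes \cite{Dukes}, by Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO}, and by Montgomery \cite{Montgomery}, who reached $1-\frac1{100r}$. For $r=4$, the best previous bound that we know of is due to Zhang and Ge.

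\begin{Theorem}[\cite{ZG}]\label{thm:ZG}
Every $n$-vertex graph $G$ with $\delta(G)\geq\frac{31}{33}n$ has a fractional $K_4$-decomposition.
\end{Theorem}

Their proof adapts the method used for triangles in \cite{DP21}. It forms a signed combination of the edge-gadgets of \cite{BKLMO}, and shows that the resulting weights are nonnegative by passing through twelve nonlinear programs to a polynomial inequality of degree six. The purpose of this paper is to give a short proof, without gadgets or nonlinear programs, of the following stronger statement.

\begin{Theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices, and put $\Delta=\Delta(G)$ and $k=n-\delta(G)$. If
\begin{equation}\label{eq:hyp}
(\Delta+3k)^2\leq 3e(G),
\end{equation}
then $G$ has a fractional $K_4$-decomposition.
\end{Theorem}

Theorem \ref{thm:ZG} follows at once, for every $n$: if $\delta(G)\geq\frac{31}{33}n$, then
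$$(\Delta+3k)^2\leq\Big(n+\frac{6}{33}n\Big)^2=\frac{169}{121}n^2<\frac{31}{22}n^2\leq\frac32\,n\,\delta(G)\leq3e(G).$$
The same calculation applies to $\delta(G)\geq cn$ whenever $c\leq 1$ and $(4-3c)^2\leq\frac32c$. The least such $c$ is $\frac{17-\sqrt{33}}{12}<0.938$, whereas $\frac{31}{33}>0.939$. Together with Theorem \ref{thm:exact}, which is used nowhere else, this gives the following.

\begin{Corollary}
We have $\delta^*_{K_4}<0.938$. Hence, for every graph $F$ of chromatic number $4$ and all sufficiently large $n$, every $F$-divisible $n$-vertex graph $G$ with $\delta(G)\geq0.938n$ has an $F$-decomposition.
\end{Corollary}

Our proof regards a $K_4$ as two disjoint edges joined by four cross edges. We take any edge weighting $x$ that has the same degrees as $G$, and use a flow to pair up its weight into copies of $K_4$. However concentrated $x$ is, the cross edges receive load at most $3$. The shortfall from $3$ is again a weighting with the same degrees as $G$, so the step can be repeated, and the errors telescope.

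The closest earlier idea is in the work of He and Cheng \cite{HC} on triangles in tripartite graphs. They normalize a Farkas dual weighting by a minimum-weight perfect matching, after which only upper bounds on the loads outside the matching are needed. Our iteration is a primal counterpart of that reduction, with $x$ in the role of the matching. Longbrake, Simkin, Yepremyan and Zheng \cite{LSYZ} also iterate while keeping the vertex totals correct, using signed adjusters in partite graphs. Dross \cite{Dross} applied the max-flow min-cut theorem to fractional triangle decompositions, with a different network. Finally, Lemma \ref{lem:flow} is a weighted form of a theorem of Csaba \cite{Csaba} on regular spanning subgraphs of dense bipartite graphs; we prove it in full.

\section{Fractional $K_4$-decompositions}

In this section and the next, $G=(V,E)$ satisfies \eqref{eq:hyp}. Since $k\geq1$, the graph has an edge, so $\Delta>0$. Let $N(u)$ and $d(u)$ be the neighborhood and the degree of a vertex $u$. For $e,f\in E$, write $e\sim f$ if $e$ and $f$ are disjoint and their four ends induce a $K_4$.

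Call $x:E\to\mathbb R_{\geq0}$ {\em balanced} if
$$\sum_{v\in N(u)}x(uv)=d(u)\qquad\text{for every }u\in V.$$
For example, the constant function $1$ is balanced. Every balanced function has total weight $e(G)$ and takes its values in $[0,\Delta]$. The next theorem, proved in Section \ref{sec:flow}, pairs up the weight of a balanced function.

\begin{Theorem}\label{thm:pair}
For every balanced $x$ there is a symmetric function $y:E\times E\to\mathbb R_{\geq0}$, with $y(e,f)=0$ unless $e\sim f$, such that for all $e,f\in E$,
$$\sum_{g\in E}y(e,g)=x(e)\qquad\text{and}\qquad y(e,f)\leq\frac{3}{\Delta^2}\,x(e)x(f).$$
\end{Theorem}

We turn this pairing into a weighting of the copies of $K_4$.

\begin{Lemma}\label{lem:step}
For every balanced $x$ there are a balanced $x'$ and a function $w:\mathcal K_4(G)\to\mathbb R_{\geq0}$ such that $\ell_w=3+x-x'$.
\end{Lemma}

\begin{proof}
Take $y$ from Theorem \ref{thm:pair}. If $T\in\mathcal K_4(G)$ has vertices $u,v,a,b$, sum $y$ over the three perfect matchings of $T$, that is, set
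$$w(T)=y(uv,ab)+y(ua,vb)+y(ub,va).$$
Fix an edge $uv$ and sum over all $T$ containing it. The first terms add up to $x(uv)$, and the other terms add up to
$$c(uv):=\sum_{a\in N(u)}\sum_{b\in N(v)}y(ua,vb).$$
Thus $\ell_w=x+c$, and it remains to check that $x':=3-c$ is balanced.

First, $x'$ is nonnegative, because
$$c(uv)\leq\frac3{\Delta^2}\sum_{a\in N(u)}x(ua)\sum_{b\in N(v)}x(vb)=\frac{3\,d(u)d(v)}{\Delta^2}\leq3.$$
Second, every edge $f$ with $f\sim ua$ has both ends in $N(u)$, so it can be written as $vb$ with $v\in N(u)$ in exactly two ways. Hence
$$\sum_{v\in N(u)}c(uv)=2\sum_{a\in N(u)}\sum_{f\in E}y(ua,f)=2\sum_{a\in N(u)}x(ua)=2d(u),$$
and therefore $\sum_{v\in N(u)}x'(uv)=3d(u)-2d(u)=d(u)$.
\end{proof}

The main theorem now follows by averaging.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Start with the balanced function $x_0=1$. Applying Lemma \ref{lem:step} repeatedly gives balanced functions $x_1,x_2,\dots$ and nonnegative weightings $w_1,w_2,\dots$ of $\mathcal K_4(G)$ with $\ell_{w_i}=3+x_{i-1}-x_i$. The weighting $W_t=\frac1{3t}(w_1+\dots+w_t)$ has load
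$$\ell_{W_t}=1+\frac{x_0-x_t}{3t}.$$
As $0\leq x_t\leq\Delta$, this tends to $1$ on every edge as $t\to\infty$. The weight of a $K_4$ is at most the load of any of its edges, so $0\leq W_t\leq\frac43$. Hence a subsequence of $(W_t)$ converges, and its limit is a fractional $K_4$-decomposition of $G$.
\end{proof}

\section{Solving the pairing problem}\label{sec:flow}

We use the max-flow min-cut theorem \cite{FF}: in a finite directed network with nonnegative real capacities, the maximum value of a flow from the source to the sink equals the minimum capacity of a cut separating them. For a function $\mu$ and a subset $A$ of its domain, write $\mu(A)=\sum_{i\in A}\mu(i)$.

\begin{Lemma}\label{lem:flow}
Let $\sim$ be a symmetric relation on a finite set $I$, let $\mu:I\to\mathbb R_{\geq0}$, and let $p\geq0$. Suppose that
$$M:=\mu(I)\geq(1+p)^2\qquad\text{and}\qquad\mu(\{j:j\not\sim i\})\leq2p\quad\text{for every }i\in I.$$
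Then there is a symmetric function $z:I\times I\to\mathbb R_{\geq0}$, with $z(i,j)=0$ unless $i\sim j$, such that $\sum_{h\in I}z(i,h)=\mu(i)$ and $z(i,j)\leq\mu(i)\mu(j)$ for all $i,j\in I$.
\end{Lemma}

\begin{proof}
Build a network with a source $s$, a sink $t$, and two nodes $i_1,i_2$ for each $i\in I$. Its arcs are $s\to i_1$ and $i_2\to t$, each of capacity $\mu(i)$, and $i_1\to j_2$, of capacity $\mu(i)\mu(j)$, whenever $i\sim j$. A flow of value $M$ saturates all arcs at $s$ and at $t$. Given such a flow, we may take $z(i,j)$, for $i\sim j$, to be the average of its values on $i_1\to j_2$ and $j_1\to i_2$. So it suffices to show that every cut has capacity at least $M$.

Given a cut, let $A$ be the set of $i$ with $i_1$ on the side of $s$, and let $B$ be the set of $j$ with $j_2$ on the side of $t$. With $a=\mu(A)$ and $b=\mu(B)$, the capacity of the cut is
$$(M-a)+(M-b)+\sum_{i\in A,\ j\in B,\ i\sim j}\mu(i)\mu(j).$$
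This expression is symmetric in $A$ and $B$, so assume that $b\leq a$. Each $j\in B$ contributes at least $\mu(j)(a-2p)$ to the last sum. The capacity is therefore at least $M+\varphi(a)$, where
$$\varphi(\alpha)=M-\alpha-b+b(\alpha-2p).$$
The function $\varphi$ is affine and $b\leq a\leq M$. Since $M\geq(1+p)^2\geq1+2p$, we have
$$\varphi(b)=(b-1-p)^2+M-(1+p)^2\geq0\qquad\text{and}\qquad\varphi(M)=b(M-1-2p)\geq0.$$
Hence $\varphi(a)\geq0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pair}]
We apply Lemma \ref{lem:flow} with $I=E$, $\mu=3x/\Delta^2$ and $p=3k/\Delta$. By \eqref{eq:hyp},
$$\mu(E)=\frac{3e(G)}{\Delta^2}\geq(1+p)^2.$$
For an edge $e=uv$, the set $U=V\setminus(N(u)\cap N(v))$, which includes $u$ and $v$, has at most $2k$ vertices. Every edge $f\not\sim e$ has an end in $U$. As $x$ is balanced,
$$\mu(\{f:f\not\sim e\})\leq\frac3{\Delta^2}\sum_{a\in U}d(a)\leq\frac{6k}{\Delta}=2p.$$
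If $z$ is the function given by Lemma \ref{lem:flow}, then $y=\Delta^2z/3$ has the required properties.
\end{proof}

\section{Concluding remarks}

In deducing Theorem \ref{thm:ZG} we used the bounds $\Delta\leq n$ and $e(G)\geq\frac12n\delta(G)$, and the first of these is wasteful when the degrees are equal. If $G$ is $d$-regular with $d\geq\frac{11}{12}n$, then
$$(\Delta+3k)^2=(3n-2d)^2\leq\frac{49}{36}n^2<\frac{11}{8}n^2\leq3e(G),$$
so Theorem \ref{thm:main} gives a fractional $K_4$-decomposition of $G$. It would be interesting to reach $\frac{11}{12}$ without regularity by an equally short argument. The exact value of $\delta^*_{K_4}$, which exceeds $\frac45$ by \cite{DHLP}, remains open.

\end{document}
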